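\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem{question}{Question}
\newcommand{\Md}{\max\deg}
\newcommand{\tg}{\tilde g}

\title{\large\bf THE CANONICAL GENUS OF WHITEHEAD DOUBLES AND\\[2mm]
THE CONJECTURES OF TRIPP, NAKAMURA AND JANG--LEE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
We determine the canonical genus of all Whitehead doubles of all alternating
knots. It equals $c-p+1$ for a companion with crossing number $c$ and $p$ prime
factors. For $p=1$ this proves Tripp's conjecture in the form proposed by
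Nakamura and Brittenham--Jensen. It also answers, for alternating knots, a
question of Kidwell and Stoimenow on the degrees of the skein and Kauffman
polynomials.

The lower bound comes from Morton's inequality for the antiparallel 2-cable,
whose leading coefficient we identify with Crapo's beta invariant.

Finally, we disprove the conjecture of Jang and Lee that Tripp's equality holds
for all prime knots. The difference between its two sides can be arbitrarily
large.

\tableofcontents

\section{Introduction}

The canonical genus $\tg(K)$ of a knot $K$ is the least genus of a surface that
Seifert's algorithm produces from a diagram of $K$. Any diagram bounds it from
above. From below, apart from the ordinary genus, the main tool is Morton's
inequality \cite{Mo} for the skein (HOMFLY) polynomial,
\begin{equation}\label{morton}
\Md_z P(K)\le 2\tg(K).
\end{equation}
Whitehead doubles are a natural test of this inequality. They have genus one,
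but their diagrams seem forced to carry the whole complexity of the companion.
Tripp \cite{Tr} showed that a Whitehead double $W$ of a knot $K$ satisfies
$\tg(W)\le c(K)$, where $c(K)$ is the crossing number. He proved equality for the
$(2,n)$-torus knots, and conjectured it in general.

Nakamura \cite{Na} verified the conjecture for rational knots, and Brittenham
and Jensen \cite{BJ} for alternating pretzel knots. Their work led to the
following form of it.

\begin{conjecture}\label{cjA}
If $W$ is a Whitehead double of a non-trivial prime alternating knot $K$, then
$\Md_zP(W)=2c(K)$, and therefore $\tg(W)=c(K)$.
\end{conjecture}

The most general earlier approach we know of is Gruber's \cite{Gr}. It uses
Rudolph's congruence modulo $2$ between the skein and Kauffman polynomials
\cite{Ru}. It applies when the leading coefficient of the Kauffman polynomial of
$K$ is odd, in particular to algebraic alternating knots. Jang and Lee
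\cite{JL,JL2} treated further families, among them the prime alternating
3-braid knots. They also found that Tripp's equality fails for the connected
sum of two $(2,n)$-torus knots, and modified his conjecture as follows.

\begin{conjecture}[\cite{JL2}]\label{cjB}
If $W$ is a Whitehead double of a non-trivial prime knot $K$, then $\tg(W)=c(K)$.
\end{conjecture}

We prove the first conjecture, extend it to composite knots, and disprove the
second.

\begin{theorem}\label{thA}
Let $K$ be an alternating knot with $p\ge1$ prime factors, and let $W$ be a
Whitehead double of $K$, with any framing and either clasp. Then
\[
\Md_zP(W)=2\tg(W)=2\bigl(c(K)-p+1\bigr).
\]
\end{theorem}

\begin{theorem}\label{thB}
For every $p\ge2$ there is a prime knot $K$ with $c(K)\ge 12p+1$, all of whose
Whitehead doubles have canonical genus at most $11p+2$.
\end{theorem}

Our approach resembles the use of cables in Stoimenow's paper \cite{St}, which
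develops an idea of Morton and Short \cite{MS}. When a degree estimate from $P$
misses an invariant of a knot, one applies the estimate to a 2-cable and compares
the result with the cable of an optimal presentation. In \cite{St} this is done
for the degree in $v$, parallel cables and the braid index. The inequality
\eqref{morton} is also examined there, but not on cables. Here we use the degree
in $z$ and the antiparallel cable. On an alternating knot itself,
\eqref{morton} sees only the genus. On the cable it turns out to see the crossing
number.

The difficulty is to show that the relevant coefficient does not vanish. We
compute it over the integers, for every diagram (theorem \ref{thC}). Upper bounds
and theorem \ref{thB} are treated in \S\ref{S2}, and the coefficient in
\S\ref{S3}. In \S\ref{S4} we prove theorem \ref{thA} and give some consequences.

\subsection{Definitions and notation}

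Diagrams are drawn on $S^2$. For an oriented diagram $E$, we write $c(E)$,
$s(E)$ and $w(E)$ for its numbers of crossings and of Seifert circles and for its
writhe, and set
\[
e(E)=c(E)-s(E)+1.
\]
For a knot diagram, $e(E)$ is twice the genus of the canonical Seifert surface.
An \emph{edge} of a diagram is an arc between two consecutive crossings.

The skein polynomial is normalized to be $1$ on the unknot, and satisfies
\[
v^{-1}P(E_+)-vP(E_-)=zP(E_0).
\]
A split unknot multiplies it by $\delta=(v^{-1}-v)/z$. The normalized version
$R(E)=v^{-w(E)}P(E)$ satisfies
\begin{equation}\label{skeinR}
R(E_+)=R(E_-)+zR(E_0).
\end{equation}
A positive kink multiplies $R$ by $v^{-1}$, and a negative kink by $v$. The
Kauffman polynomial is denoted by $F(a,z)$.

A \emph{Whitehead double} of $K$ is obtained from the boundary of an annulus with
core $K$, of any framing, by inserting a clasp of either sign.

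Let $G$ be a connected graph with Tutte polynomial $\sum t_{ij}(G)x^iy^j$. If $G$
has at least two edges, then $t_{10}(G)=t_{01}(G)$. This non-negative integer is
Crapo's invariant $\beta(G)$. It is positive exactly when $G$ has no loop and no
cut vertex \cite{Cr}. For a connected diagram $D$ with at least two crossings, let
$\beta(D)$ be the invariant of either checkerboard graph.

We use the following standard facts on alternating knots. A reduced alternating
diagram has minimal crossing number (Kauffman, Murasugi, Thistlethwaite; see
\cite{Th}). It represents a prime knot if and only if it is a prime diagram
\cite{Me}, that is, if and only if $\beta(D)>0$. Hence the prime factors of an
alternating knot are alternating, and their crossing numbers add up to that of
the knot.

\section{Diagrams of doubled knots}\label{S2}

\subsection{The double of a diagram}

Thicken the components of an unoriented link diagram $D$ to bands, using the
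blackboard framing. Let $A(D)$ be the diagram of the boundary of these bands,
oriented so that the bands lie on the left.

A crossing of $D$ gives a \emph{square} of $A(D)$. Its four \emph{corners} are
crossings of $A(D)$, and their signs alternate, so that $w(A(D))=0$. An edge of
$D$ gives a \emph{rectangle}, which shares a side with the square at either end.
Each corner touches one square, two rectangles and one face of $D$.

The boundaries of the squares and of the faces of $D$ are coherently oriented.
They are the Seifert circles of $A(D)$. Around a rectangle the orientations of
the sides alternate. If $D$ has $c$ crossings and $k$ connected components as a
subset of $S^2$, there are $2c+2k$ Seifert circles, so
\begin{equation}\label{eA}
e(A(D))=2c-2k+1.
\end{equation}

\subsection{Inserting tangles}

Write $D^m$ for the $m$-fold blackboard parallel of $D$. We need only $m=1,2$.
In $A(D^m)$ each arc of $D$ is followed by $m$ bands, with $2m$ boundary strands.

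\begin{definition}
A \emph{site} of width $m$ is a small disc that cuts across these $2m$ strands
and meets the diagram in $2m$ parallel arcs.

A site is \emph{inner} if it lies at a crossing of $D$, between the two strands
of one of the transversal bands. It is \emph{good} if the two arcs of each band
lie on a common Seifert circle, and these $m$ circles are distinct.

A tangle diagram fitting into a site is \emph{capped} if smoothing all its
crossings joins each end to the other end of the same band on the same side.
\end{definition}

An inner site is good, since its arcs are pairs of opposite sides of $m$ squares.

A transversal band passes over or under an inner site. This does no harm, for
the following reason. Write $S^3$ as $S^2\times[-1,1]$ with two balls attached.
Suppose that the arcs in a site $\Delta$ lie at height $h$. Let $V$ be the union
of $\Delta\times[-1,1]$ and the two balls. Then $V$ is a ball meeting the link
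only in these arcs. It can be shrunk to
\[
V'=\Delta\times[h-\varepsilon,h+\varepsilon]
\]
by an isotopy fixing the link and the circle $\partial\Delta\times\{h\}$. The
ball $V'$ meets the bands in flat pieces. So inserting a tangle at $\Delta$ has
the same effect on the link as inserting it into a flat piece of the bands.
Likewise, the tangle outside $\Delta$ is equivalent to the tangle outside $V'$.

\begin{lemma}\label{lmins}\mbox{}
\begin{enumerate}
\item Inserting any number of full twists at a good site of width $1$ does not
change $e$.
\item Inserting a clasp at a site of width $1$ increases $e$ by $1$.
\item Let $D$ be a diagram of a knot $J$ with $c\ge1$ crossings. At a good site
of width $m$ one can tie the $m$ bands, in parallel and with some framing, into
$J$, so that $e$ increases by $2m^2c-2$. Next to the inserted tangle there is
again a good site.
\end{enumerate}
\end{lemma}

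\begin{proof}
Let $T$ be a capped tangle with $s(T)$ closed Seifert circles. Inserting $T$ at
a good site cuts each of the $m$ circles through the site into two. Thus $e$
increases by
\begin{equation}\label{incr}
c(T)-s(T)-m,
\end{equation}
and the sites next to $T$ are good.

1. The tangle of $t\ne0$ antiparallel full twists is capped. It has $2|t|$
crossings and $2|t|-1$ closed Seifert circles, so \eqref{incr} is zero.

2. A clasp has two crossings. Smoothing them restores the two original arcs and
leaves one closed circle.

3. Remove an \emph{inner} site of width $m$ from $A(D^m)$, and let $T$ be the
remaining tangle. By the discussion before the lemma, $T$ consists of $m$
parallel bands tied into $J$. The two ways of inserting it give the two
orientations of $J$.

The removed site was good, so $T$ is capped. The connected diagram $D^m$ has
$m^2c$ crossings. Hence
\[
c(T)=4m^2c,\qquad s(T)=2m^2c+2-m,
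\]
and \eqref{incr} equals $2m^2c-2$.
\end{proof}

Tying in $J$ by cutting $A(D^m)$ along an edge of $D$, in the usual way, would
cost $2m^2c$. The saving in part 3 is the source of all failures of Tripp's
equality found below.

\begin{proposition}\label{prup}
If $K=K_1\#\dots\#K_p$ with non-trivial knots $K_i$, then every Whitehead double
$W$ of $K$ satisfies
\[
\tg(W)\le\sum_{i=1}^p c(K_i)-p+1.
\]
\end{proposition}

\begin{proof}
Take minimal diagrams $D_i$ of $K_i$. By \eqref{eA}, $e(A(D_1))=2c(K_1)-1$.
Tie in $K_2,\dots,K_p$ successively, starting at an inner site. Then adjust the
framing at another inner site, and insert the clasp. By lemma \ref{lmins}, the
resulting diagram of $W$ has
\[
e=\bigl(2c(K_1)-1\bigr)+\sum_{i=2}^p\bigl(2c(K_i)-2\bigr)+1.\qedhere
\]
\end{proof}

For $p=1$ this is the upper bound of \cite{Tr,Na}.

\subsection{Prime knots whose doubles have small canonical genus}

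We use a theorem of Kalfagianni and McConkey \cite[theorem 1.1]{KMc}: every
$q$-strand cable knot of a non-trivial adequate knot $J$ has crossing number at
least $q^2c(J)+1$. Alternating knots are adequate.

\begin{proof}[Proof of theorem \ref{thB}]
Let $D$ be the standard trefoil diagram. Add to $D^2$ one crossing between the
two copies of an edge. This gives a knot diagram $D'$ with $13$ crossings, and
$e(A(D'))=25$.

At a crossing of $D$, the diagram $A(D')$ has an inner site of width $2$. Tie
$p-1$ further trefoils into the two bands there. By lemma \ref{lmins}, each
increases $e$ by $2\cdot4\cdot3-2=22$.

We obtain the boundary of an annulus whose core $K$ is a 2-strand cable of the
connected sum $J$ of $p$ trefoils. The knot $K$ is prime, being a cable
\cite{Sc}, and
\[
c(K)\ge4c(J)+1=12p+1.
\]

Now insert any number of full twists at an inner site of width $1$ at another
crossing of $D$, and add a clasp. Every Whitehead double of $K$ arises in this
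way. Its diagram has
\[
e=25+22(p-1)+1=2(11p+2).\qedhere
\]
\end{proof}

\begin{example}
For $p=2$ we obtain a 2-cable of the granny knot or of the square knot. It has at
least $25$ crossings, while its doubles have canonical genus at most $24$.
\end{example}

\section{The leading coefficient of the skein polynomial}\label{S3}

Our aim in this section is the following formula.

\begin{theorem}\label{thC}
Let $D$ be a connected link diagram with $c\ge2$ crossings. Then
$\Md_zP(A(D))\le2c-1$, and the coefficient of $z^{2c-1}$ in $P(A(D))$ is
\[
\begin{cases}
\beta(D)\,(v-v^{-1})&\text{if $D$ is alternating,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{theorem}

The number $\beta(D)$ also gives the leading coefficient of the Kauffman
polynomial of an alternating diagram \cite{Th}. Modulo $2$, the formula is
therefore a consequence of Rudolph's congruence, as used in \cite{Gr}.

\subsection{A criterion for unsharpness of Morton's inequality}

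Call a face of an oriented diagram \emph{flat} if
\begin{itemize}
\item it has four edges and four distinct corners,
\item the orientations of the edges alternate around it, and
\item two opposite edges are overpasses at both of their ends.
\end{itemize}

The first assertion below is Morton's inequality. The second is a case of the
results of K\'alm\'an--Murakami \cite{KM} and Kato \cite{Ka} on cycles with
alternating signs in the Seifert graph. We give a direct proof.

\begin{lemma}\label{lmflat}
For every oriented diagram $E$ we have $\Md_zP(E)\le e(E)$. If $E$ has a flat
face, then the coefficient of $z^{e(E)}$ in $P(E)$ is zero.
\end{lemma}

\begin{proof}
Construct a skein tree by walking along $E$ from a base point. A crossing first
reached on the overpass is kept unchanged. At a crossing first reached on the
underpass, apply the skein relation. In one branch the crossing is switched and
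we go straight on. In the other it is smoothed and we turn. Whenever a component
closes up, continue from a point not yet visited. We call all crossings that are
not smoothed \emph{kept}.

The diagram at a leaf of the tree is descending. If it has $k$ components and
$n$ kept crossings, it contributes to $P(E)$ a term
\[
\pm v^jz^{c(E)-n}\delta^{k-1},
\]
of degree $c(E)-n-k+1$ in $z$. Its canonical surface $\Sigma$ consists of $s(E)$
discs and $n$ bands, and has $k$ boundary components. Thus
$k\ge\chi(\Sigma)=s(E)-n$, with equality only if $\Sigma$ is a union of discs.
This proves the inequality. It also shows that only leaves for which $\Sigma$ is
a union of discs contribute to $z^{e(E)}$.

Suppose that $E$ has a flat face. Number its corners cyclically as
$x_1,\dots,x_4$, and write $e_{ij}$ for an edge directed from $x_i$ to $x_j$. We
can arrange that $e_{12}$ and $e_{34}$ are the overpasses, and $e_{14}$ and
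$e_{32}$ the underpasses. Start the walk on the overpass just before $x_1$. Then
$x_1$ and $x_2$ are kept in every branch.

Assume that $\Sigma$ is a union of discs at some leaf. The first component of the
walk bounds one of these discs. The band at $x_2$ cuts this disc into two discs
$\Sigma_1$ and $\Sigma_2$, where $\Sigma_1$ contains the band at $x_1$.

The edges $e_{12}$ and $e_{14}$ leave $x_1$, so they lie on $\partial\Sigma_1$.
The two edges entering $x_2$ lie at opposite ends of its band, so $e_{32}$ lies
on $\partial\Sigma_2$. After passing $x_2$, the walk runs around $\Sigma_2$
before it returns to $\Sigma_1$, and hence before it reaches $e_{14}$. During
this stretch it traverses $e_{32}$, so it meets $x_3$ for the first time.

We claim that it also traverses $e_{34}$ during this stretch. If $x_3$ is kept,
its band belongs to $\Sigma_2$, and both edges leaving it lie on
$\partial\Sigma_2$. If $x_3$ is smoothed, it was first reached on the underpass,
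and the walk turned into the outgoing overpass $e_{34}$. This proves the claim.

The edges entering $x_4$ are $e_{34}$ and $e_{14}$. So $x_4$ is first reached on
the overpass, and is kept. Its band joins $\Sigma_2$ to $\Sigma_1$, as does the
band at $x_2$. This is impossible in a disc.
\end{proof}

\subsection{A smoothing formula}

For a diagram $D$ with $c$ crossings, let $N(D)$ be the coefficient of
$z^{2c-1}$ in $P(A(D))=R(A(D))$. By \eqref{eA} and lemma \ref{lmflat}, no higher
power of $z$ occurs, and $N(D)=0$ if $D$ is disconnected.

\begin{lemma}\label{lmzero}
Let $D$ be connected, with $c\ge2$ crossings. If $D$ is not alternating, or has
a nugatory crossing, then $N(D)=0$.
\end{lemma}

\begin{proof}
Suppose that an edge of $D$ is an overpass at both ends, or an underpass at both
ends. By planarity its ends are different crossings. Its rectangle is then a
flat face of $A(D)$, and lemma \ref{lmflat} applies.

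If $D$ has a nugatory crossing, untwist it. This gives a connected diagram $D'$
with $c-1\ge1$ crossings. The link represented by $A(D)$ is obtained from $A(D')$
by a full twist in one band. Insert this twist at an inner site of that band. By
lemma \ref{lmins} we get a diagram with $e=2c-3$, so $N(D)=0$.
\end{proof}

\begin{lemma}\label{lmrec}
Let $D$ be a connected reduced alternating diagram, and let $D_0$ and $D_\infty$
be its two smoothings at a crossing. Then
\[
N(D)=N(D_0)+N(D_\infty).
\]
\end{lemma}

\begin{proof}
Number the corners of the square of this crossing cyclically from $1$ to $4$, so
that $1$ and $3$ are positive. For $u_i\in\{+,-,\circ\}$, make the $i$-th corner
positive, negative or smoothed according to $u_i$. Let $[u_1u_2u_3u_4]$ be $z^j$
times the polynomial $R$ of the resulting diagram, where $j$ is the number of
smoothed corners. Thus $P(A(D))=[{+}{-}{+}{-}]$.

By \eqref{skeinR}, the relation $[+]=[-]+[\circ]$ holds in each of the four
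places. In places $1,3$ and in places $2,4$ it gives, respectively,
\[
[{+}{+}]-[{\circ}{\circ}]=[{-}{+}]+[{\circ}{-}],\qquad
[{-}{-}]-[{\circ}{\circ}]=[{+}{-}]-[{\circ}{+}].
\]
Multiplying these relations, we find
\begin{equation}\label{expand}
[{+}{-}{+}{-}]=[{+}{\circ}{+}{\circ}]+[{\circ}{-}{\circ}{-}]
-[{\circ}{\circ}{\circ}{\circ}]+M,
\end{equation}
where
\[
M=[{-}{+}{+}{-}]-[{-}{\circ}{+}{+}]+[{\circ}{+}{-}{-}]-[{\circ}{\circ}{-}{+}].
\]

\emph{The terms of $M$.} In each of them two adjacent corners have been switched.
These corners belong to the rectangle of an edge of $D$. Since $D$ is reduced,
the other end of this edge is a different crossing. Since $D$ is alternating,
switching the two corners makes the rectangle flat.

Switching or smoothing corners does not change the Seifert circles. So a term
with $j$ smoothed corners comes from a diagram with $e=2c-1-j$. By lemma
\ref{lmflat}, $M$ does not contribute to $z^{2c-1}$.

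\emph{The other terms.} We have
\[
[{+}{\circ}{+}{\circ}]=[{-}{\circ}{+}{\circ}]+[{\circ}{\circ}{+}{\circ}],\qquad
[{\circ}{-}{\circ}{-}]=[{\circ}{+}{\circ}{-}]-[{\circ}{\circ}{\circ}{-}].
\]
Let $Q$ be the diagram obtained by smoothing all four corners and deleting the
circle around the square. If only one corner is left unsmoothed, this circle is a
kink. Therefore
\[
[{\circ}{\circ}{+}{\circ}]-[{\circ}{\circ}{\circ}{-}]
-[{\circ}{\circ}{\circ}{\circ}]
=z^3\bigl(v^{-1}-v-z\delta\bigr)R(Q)=0.
\]

In $[{-}{\circ}{+}{\circ}]$ the square has become a bigon with crossings of
opposite signs. Remove it by a second Reidemeister move. This merges the faces of
$D$ at corners $1$ and $3$, and leaves the arcs bounding the faces at corners $2$
and $4$ in place. The result is the double of one smoothing of $D$. In the same
way $[{\circ}{+}{\circ}{-}]$ gives the double of the other.

Thus \eqref{expand} becomes
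\[
P(A(D))=z^2\bigl(P(A(D_0))+P(A(D_\infty))\bigr)+M.
\]
Now take the coefficient of $z^{2c-1}$.
\end{proof}

\subsection{The beta invariant}

\begin{proof}[Proof of theorem \ref{thC}]
By lemma \ref{lmzero} we may assume that $D$ is alternating. The sign of a corner
depends only on whether its quadrant at the crossing of $D$ is of type $A$ or
$B$. So the positive corners touch exactly the faces of one checkerboard colour.
Let $G$ be the checkerboard graph whose vertices are these faces. We show by
induction on $c\ge1$ that
\begin{equation}\label{tutte}
N(D)=v\,t_{01}(G)-v^{-1}t_{10}(G).
\end{equation}

Let $c=1$. If $G$ is a bridge, then $A(D)$ is a negative Hopf link with two
positive kinks. Its polynomial is $v^{-2}\delta-v^{-1}z$, so $N(D)=-v^{-1}$. If
$G$ is a loop, we get the positive Hopf link, with polynomial $v^2\delta+vz$, and
$N(D)=v$. Both agree with \eqref{tutte}.

Let $c\ge2$. If $D$ has a nugatory crossing, then $G$ has a loop or a bridge, and
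at least one more edge. Hence $t_{10}=t_{01}=0$, and \eqref{tutte} follows from
lemma \ref{lmzero}.

Otherwise choose any crossing. Its edge in $G$ is neither a loop nor a bridge.
The two smoothings are connected alternating diagrams, whose graphs are obtained
from $G$ by contracting and by deleting this edge. Lemma \ref{lmrec} and the
deletion--contraction relation of the Tutte polynomial give \eqref{tutte}.

For $c\ge2$ both coefficients in \eqref{tutte} equal $\beta(D)$.
\end{proof}

\begin{example}
The standard diagram of the Borromean rings has checkerboard graph $K_4$, with
$\beta=2$. Its double has leading term $2(v-v^{-1})z^{11}$. The knot $9_{40}$ has
the triangular prism as a checkerboard graph, with $\beta=4$. Its double has
leading term $4(v-v^{-1})z^{17}$. Both terms vanish modulo $2$.
\end{example}

\section{Whitehead doubles of alternating knots}\label{S4}

\subsection{The canonical genus}

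Let $K$ be a framed knot, $L$ the antiparallel boundary of its annulus, and $T$
the tangle formed by a band tied into $K$. By the skein relation,
\[
T=\lambda I+\mu U,
\]
where $I$ consists of two through arcs, $U$ consists of two caps, and
$\lambda,\mu\in\mathbb Z[v^{\pm1},z^{\pm1}]$.

Capping the band at both ends gives an unknot, so $\lambda+\mu\delta=1$. Joining
its ends gives $L$. Hence
\begin{equation}\label{PL}
P(L)=\lambda\delta+\mu=\lambda\,(\delta-\delta^{-1})+\delta^{-1}.
\end{equation}
In particular $\lambda$ is determined by $L$.

Since $TU=UT=U$, the coefficient $\lambda$ is multiplicative under connected sum
of framed knots. A full twist has $\lambda=v^{\pm2}$, so a change of framing
multiplies $\lambda$ by a power of $v$.

Switching a crossing of the clasp gives an unknot, and smoothing it gives $L$. So
the two Whitehead doubles with the given framing satisfy
\begin{equation}\label{PW}
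P(W_\pm)=v^{\pm2}\pm v^{\pm1}z\,P(L).
\end{equation}

Regarded as a Laurent polynomial in $z$ over $\mathbb Q(v)$, the factor
$\delta-\delta^{-1}$ has degree $1$ and leading coefficient $(v-v^{-1})^{-1}$.
Put $d=\Md_z\lambda$. From \eqref{PL} and \eqref{PW} we get
\begin{equation}\label{degs}
\Md_zP(L)=d+1,\qquad \Md_zP(W_\pm)=d+2\qquad\text{if }d>0.
\end{equation}
If $d\le0$, these degrees are at most $1$ and $2$, respectively.

\begin{proof}[Proof of theorem \ref{thA}]
Write $K=K_1\#\dots\#K_p$ with $K_i$ prime. Let $D_i$ be a reduced alternating
diagram of $K_i$, with $c_i\ge3$ crossings. Then $\sum c_i=c(K)$ and
$\beta(D_i)>0$.

By theorem \ref{thC} and \eqref{PL}, the coefficient $\lambda$ of $K_i$ with the
blackboard framing has leading term
\[
\beta(D_i)\,(v-v^{-1})^2z^{2c_i-2}.
\]
By multiplicativity, $d=2c(K)-2p>0$ for $K$ with any framing. Hence
\eqref{degs} gives
\[
\Md_zP(W)=2\bigl(c(K)-p+1\bigr).
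\]
Morton's inequality now yields $\tg(W)\ge c(K)-p+1$. Proposition \ref{prup} is
the reverse inequality.
\end{proof}

\begin{remark}
The proof also gives the leading coefficient of $P(W)$ in $z$. Up to a sign and a
power of $v$, it is $\beta(D_1)\cdots\beta(D_p)\,(v-v^{-1})^{2p-1}$.
\end{remark}

The hypotheses of conjecture \ref{cjA} are in fact necessary for its statement
about the polynomial.

\begin{corollary}\label{cochar}
Let $W$ be a Whitehead double of a non-trivial knot $K$. Then
$\Md_zP(W)\le2c(K)$, with equality if and only if $K$ is prime and alternating.
\end{corollary}

\begin{proof}
Take a minimal diagram $D$ of $K$, with $c\ge3$ crossings. Theorem \ref{thC} and
\eqref{degs} give the inequality. They also show that equality holds only if $D$
is alternating with $\beta(D)>0$, and then $K$ is prime and alternating. The
converse is the case $p=1$ of theorem \ref{thA}.
\end{proof}

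\subsection{The Kauffman polynomial}

Kidwell and Stoimenow \cite{KS} asked whether
\begin{equation}\label{KSq}
\Md_zP(W)=2\,\Md_zF(K)+2
\end{equation}
for the Whitehead doubles $W$ of a non-trivial knot $K$.

\begin{corollary}
The equality \eqref{KSq} holds for all non-trivial alternating knots.
\end{corollary}

\begin{proof}
For a prime alternating knot, $\Md_zF$ is one less than the crossing number
\cite{Th}. Since $F$ is multiplicative under connected sum,
$\Md_zF(K)=c(K)-p$. Now apply theorem \ref{thA}.
\end{proof}

We have not settled \eqref{KSq} for non-alternating knots. Nor do we determine
the exact canonical genus of the doubles in theorem \ref{thB}, whose companions
are all satellites. By corollary \ref{cochar}, Morton's inequality cannot
establish Tripp's equality for any knot beyond those of conjecture \ref{cjA}.
This leaves the following problems.

\begin{question}
Is there a hyperbolic knot $K$ with a Whitehead double $W$ such that
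$\tg(W)<c(K)$?
\end{question}

\begin{question}
If $K$ is non-trivial and $\tg(W)=c(K)$ for a Whitehead double $W$ of $K$, must
$K$ be prime and alternating?
\end{question}

\end{document}
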